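\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\nrm}[2]{\|{#1}\|_{#2}}
\newcommand{\isd}[1]{\int_{\S^n}{#1}\,d\mu}
\newcommand{\I}{\mathcal I}

\begin{document}
\title[Fractional interpolation inequalities by averaging]{Optimal fractional interpolation inequalities on the sphere by an averaging argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the optimal inequalities of J.~Dolbeault and A.~Zhang,
\[
\frac{\nrm Fq^2-\nrm F2^2}{q-2}\le\mathsf C_{q,s}\isd{F\,\mathcal L_sF}\,,
\]
for all orders $s\in(0,n]$ and all admissible exponents $q$, the critical one included. The sharp Hardy-Littlewood-Sobolev inequality is not assumed. We prove it by multiplying a function with vanishing center of mass by $1\pm t\,\zeta_i$ and averaging. This requires no rearrangement, no compactness in function spaces and no optimal function. A telescoping sum then gives the whole family of inequalities.
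\end{abstract}
\maketitle

\section{Introduction and main results}\label{Sec:Intro}

Let $n\ge1$, let $d\mu$ be the rotation invariant probability measure on the unit sphere $\S^n\subset\R^{n+1}$, and let $\nrm\cdot q$ be the norm of $\mathrm L^q(\S^n,d\mu)$. Functions are real valued, and $F_{(k)}$ is the projection of $F$ on the spherical harmonics of degree $k$. Given $s\in(0,n]$, we set
\[
x_\star:=\frac{n-s}2\quad\mbox{and}\quad q_\star:=\frac n{x_\star}=\frac{2\,n}{n-s}\in(2,\infty]\,.
\]
The \emph{fractional Laplacian} $\mathcal L_s$ is defined on $\mathrm H^{s/2}(\S^n)$ by the quadratic form
\[
\isd{F\,\mathcal L_sF}:=\sum_{k\ge1}\delta_k\,\nrm{F_{(k)}}2^2\,,\quad\delta_k:=\frac{\Gamma(n-x_\star+k)}{\Gamma(x_\star+k)}-\frac{\Gamma(n-x_\star)}{\Gamma(x_\star)}\,,
\]
where $1/\Gamma(0)=0$. Our purpose is to give a simple proof of the main result of~\cite{DZ}.

\begin{thm}[Dolbeault and Zhang]\label{Thm:Main}
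Assume that $n\ge1$, $s\in(0,n]$, and that $q\in[1,2)\cup(2,\infty)$ satisfies $q\le q_\star$. Then
\begin{equation}\label{interpolation}
\frac{\nrm Fq^2-\nrm F2^2}{q-2}\le\mathsf C_{q,s}\isd{F\,\mathcal L_sF}\quad\forall\,F\in\mathrm H^{s/2}(\S^n)\,,
\end{equation}
and the optimal constant is
\[
\mathsf C_{q,s}=\frac{\Gamma(1+x_\star)}{s\,\Gamma(n-x_\star)}\,.
\]
\end{thm}
For $s<n$ this constant is $\frac{n-s}{2\,s}\,\Gamma(\frac{n-s}2)/\Gamma(\frac{n+s}2)$, as written in~\cite{DZ}. For $s=n$ it is the limit of that expression, namely $1/n!$.

The case $s=2$, $q>2$ goes back to M.-F.~Bidaut-V\'eron and L.~V\'eron~\cite{BVV} and to W.~Beckner~\cite{Beckner}. The proof of~\cite{DZ} follows Beckner's scheme, which we also adopt. It has two ingredients. One is a comparison of eigenvalues, obtained in~\cite{DZ} from a convexity estimate on logarithmic derivatives. The other one, which is quoted there, is the \emph{sharp Hardy-Littlewood-Sobolev inequality} of E.~Lieb~\cite{Lieb}. With $(x)_k:=x\,(x+1)\cdots(x+k-1)$, $(x)_0:=1$ and
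\[
\gamma_k(x):=\frac{(n-x)_k}{(x)_k}\,,
\]
its spectral form is as follows.

\begin{prop}[Lieb]\label{Prop:HLS}
For any $p\in(1,2)$ and $f\in\mathrm L^2(\S^n)$, we have
\begin{equation}\label{HLS}
\sum_{k\ge0}\gamma_k\big(\tfrac np\big)\,\nrm{f_{(k)}}2^2\le\nrm fp^2\,.
\end{equation}
\end{prop}

Inequality~\eqref{HLS} is dual to the case $q=q_\star$ of~\eqref{interpolation} and carries most of the difficulty, so we shall prove it too. The proofs of Lieb and of E.~Carlen and M.~Loss~\cite{CL} use rearrangements. Reflection positivity~\cite{FL10} and fast diffusion~\cite{CCL} cover only part of the range of $p$. Closest to this paper is the proof of R.~Frank and E.~Lieb~\cite{FL,FLH}, which builds on ideas of J.~Hersch~\cite{Hersch} and of S.-Y.~A.~Chang and P.~Yang~\cite{CY}. They take an optimal function, whose existence is a separate and delicate theorem, move its center of mass to the origin, and test the second variation with the coordinate functions. F.~Hang and X.~Wang~\cite{HW} simplified this on the CR sphere and indicated that their method applies to $\S^n$. They use compactness to solve subcritical problems, derive an identity of Kazdan-Warner type for the solutions, and pass to the limit.

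We keep the center of mass condition, the test functions and the linear inequality of Frank and Lieb, the latter with a remainder term as in~\cite{HW}. What is new, as far as we know, is that the argument can be run on an \emph{arbitrary} centered function $f$. In the average over the perturbations $(1\pm t\,\zeta_i)\,f$, the first variation cancels, so that no Euler-Lagrange equation is needed. The error is $O(t^3)$ uniformly in $f$, because the $\zeta_i$ are bounded. Taking the supremum over $f$ before letting $t\to0$ gives the sharp constant at once.

In Section~\ref{Sec:Interpolation} we deduce Theorem~\ref{Thm:Main} from Proposition~\ref{Prop:HLS}, with a one-line identity in place of the convexity estimate of~\cite{DZ}. Proposition~\ref{Prop:HLS} is proved in Section~\ref{Sec:HLS}. The only results that we quote are the formulas of Funk-Hecke and Rodrigues, which are stated in Appendix~\ref{Appendix:Spectrum}.

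\section{The interpolation inequalities}\label{Sec:Interpolation}

\subsection{A spectral identity}

For $x\in[0,n]$ and $k\ge0$, let
\[
m_k(x):=\sum_{j=0}^{k-1}\frac{(n-x)_j}{(1+x)_j}\,.
\]
We have $m_0=0$ and $m_1=1$. Each $m_k$ is \emph{nonincreasing}, since this is true of each term of the sum.

\begin{lem}\label{Lem:Telescope}
For any $x\in(0,n]$ and $k\ge0$, we have $\gamma_k(x)-1=\frac{n-2\,x}x\,m_k(x)$.
\end{lem}
\begin{proof}
Sum over $j<k$ the identities
\[
\gamma_{j+1}(x)-\gamma_j(x)=\frac{n-2\,x}{x+j}\,\gamma_j(x)=\frac{n-2\,x}x\,\frac{(n-x)_j}{(1+x)_j}\,.\qedhere
\]
\end{proof}

We apply the lemma with $x=n/q$ and with $x=x_\star$. In the second case we use $\delta_k=\frac{\Gamma(n-x_\star)}{\Gamma(x_\star)}\,(\gamma_k(x_\star)-1)$ and $n-2\,x_\star=s$. With $\mathsf C_{q,s}$ as in Theorem~\ref{Thm:Main}, this gives
\begin{equation}\label{mk}
\frac{\gamma_k(n/q)-1}{q-2}=m_k\big(\tfrac nq\big)\quad\mbox{and}\quad\mathsf C_{q,s}\,\delta_k=m_k(x_\star)\,.
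\end{equation}
The second identity extends to $s=n$ by continuity.

\subsection{The inequality and its optimal constant}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $S:=\sum_{k\ge0}\gamma_k(n/q)\,\nrm{F_{(k)}}2^2$. If $1<q<2$, then $S\le\nrm Fq^2$ by~\eqref{HLS}. The same is true if $q=1$, since then $S=(\isd F)^2$. If $q>2$, let $p=q/(q-1)$, so that $\gamma_k(n/q)\,\gamma_k(n/p)=1$. For any bounded $G$, the Cauchy-Schwarz inequality and~\eqref{HLS} give
\[
\Big(\isd{F\,G}\Big)^2\le S\,\sum_{k\ge0}\gamma_k\big(\tfrac np\big)\,\nrm{G_{(k)}}2^2\le S\,\nrm Gp^2\,,
\]
hence $\nrm Fq^2\le S$. In all cases, by~\eqref{mk} and because $n/q\ge x_\star$,
\begin{multline*}
\frac{\nrm Fq^2-\nrm F2^2}{q-2}\le\frac{S-\nrm F2^2}{q-2}=\sum_{k\ge1}m_k\big(\tfrac nq\big)\,\nrm{F_{(k)}}2^2\\
\le\sum_{k\ge1}m_k(x_\star)\,\nrm{F_{(k)}}2^2=\mathsf C_{q,s}\isd{F\,\mathcal L_sF}\,.
\end{multline*}
For $F(\zeta)=1+\varepsilon\,\zeta_1$, the left-hand side is $\varepsilon^2\,\nrm{\zeta_1}2^2+O(\varepsilon^3)$ as $\varepsilon\to0$, and the right-hand side is $\varepsilon^2\,\nrm{\zeta_1}2^2$ because $m_1=1$. The constant is therefore optimal.
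\end{proof}

\section{The sharp Hardy-Littlewood-Sobolev inequality}\label{Sec:HLS}

For any real $b<n/2$ and $f\in\mathrm L^2(\S^n)$, let
\[
\I_b[f]:=\frac1{c_b}\iint_{\S^n\times\S^n}\frac{f(\zeta)\,f(\eta)}{|\zeta-\eta|^{2b}}\,d\mu(\zeta)\,d\mu(\eta)\,,
\]
where $c_b>0$ is such that $\I_b[1]=1$. A classical computation, reproduced in Appendix~\ref{Appendix:Spectrum}, shows that
\begin{equation}\label{FH}
\I_b[f]=\sum_{k\ge0}\frac{(b)_k}{(n-b)_k}\,\nrm{f_{(k)}}2^2\quad\mbox{and}\quad\frac{c_{b-1}}{c_b}=2\,\frac{n-2\,b}{n-b}\,.
\end{equation}
From now on $p\in(1,2)$ is fixed, $C$ denotes constants which depend only on $n$ and $p$, and
\[
a:=n-\frac np\in\Big(0,\frac n2\Big)\,,\quad\mbox{so that}\quad p-1=\frac a{n-a}\,,\quad2-p=\frac{n-2\,a}{n-a}\,.
\]
We write $\I:=\I_a$. By~\eqref{FH}, $\I[f]$ is the left-hand side of~\eqref{HLS}. We have to prove that
\[
\mathsf H:=\sup\big\{\I[f]\,:\,f\in\mathrm L^2(\S^n)\,,\ \nrm fp=1\big\}\le1\,.
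\]

\subsection{Three elementary estimates and reductions}

The first lemma is~\cite[Proposition~4.1]{FL} with an explicit remainder term.

\begin{lem}\label{Lem:Linear}
With $\theta:=\frac{2-p}{n+1}$, any $f\in\mathrm L^2(\S^n)$ satisfies
\[
\sum_{i=1}^{n+1}\I[\zeta_i\,f]\ge(p-1)\,\I[f]+\theta\,\big(\I[f]-f_{(0)}^2\big)\,.
\]
\end{lem}
\begin{proof}
Since $\zeta\cdot\eta=1-\frac12\,|\zeta-\eta|^2$ and $c_{a-1}/c_a=2\,(2-p)$, the left-hand side is equal to $\I[f]-(2-p)\,\I_{a-1}[f]$. For $k\ge1$, the ratio of the $k$-th eigenvalues of $\I_{a-1}$ and $\I_a$ is
\[
\frac{a-1}{a-1+k}\cdot\frac{n-a}{n-a+k}\le\frac n{n+1}\,,
\]
because the first factor is less than $1$ and the second one lies in $(0,\frac n{n+1})$. Hence $\I_{a-1}[f]\le f_{(0)}^2+\frac n{n+1}\,(\I[f]-f_{(0)}^2)=\I[f]-\frac1{n+1}\,(\I[f]-f_{(0)}^2)$.
\end{proof}

Next comes the classical inequality without its sharp constant. We split the integral as L.~Hedberg does in~\cite{Hedberg}; by symmetry, no maximal function is needed.

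\begin{lem}\label{Lem:Finite}
$\mathsf H$ is finite.
\end{lem}
\begin{proof}
Since $\I[f]\le\I[|f|]$, we may assume that $f\ge0$ and $\nrm fp=1$. Let $r>0$. We use $f(\eta)\le f(\zeta)$ where $|\zeta-\eta|<r$, and H\"older's inequality with exponents $p$ and $n/a$ elsewhere, to get
\begin{multline*}
\int_{f(\eta)\le f(\zeta)}\frac{f(\eta)\,d\mu(\eta)}{|\zeta-\eta|^{2a}}\le f(\zeta)\int_{|\zeta-\eta|<r}\frac{d\mu(\eta)}{|\zeta-\eta|^{2a}}+\bigg(\int_{|\zeta-\eta|\ge r}\frac{d\mu(\eta)}{|\zeta-\eta|^{2n}}\bigg)^{a/n}\\
\le C\,\big(f(\zeta)\,r^{n-2a}+r^{-a}\big)\,.
\end{multline*}
If $f(\zeta)>0$, the choice $r^{a-n}=f(\zeta)$ turns this bound into $2\,C\,f(\zeta)^{p-1}$. By the symmetry in $\zeta$ and $\eta$, the region $f(\eta)\le f(\zeta)$ carries at least half of $\I[f]$. Therefore $c_a\,\I[f]\le4\,C\isd{f^p}=4\,C$.
\end{proof}

Let us say that $f\in\mathrm L^2(\S^n)$ is \emph{centered} if $\nrm fp=1$ and $\isd{\zeta\,|f|^p}=0$. The last lemma is Hersch's normalization~\cite{Hersch}. We obtain it from the conformal barycenter of A.~Douady and C.~Earle~\cite{DE}.

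\begin{lem}\label{Lem:Center}
$\mathsf H$ is the supremum of $\I$ on the set of centered functions.
\end{lem}
\begin{proof}
For $z\in\R^{n+1}$ with $|z|<1$, let
\[
w_z(\zeta):=\frac{1-|z|^2}{|\zeta-z|^2}\quad\mbox{and}\quad T_z(\zeta):=z-w_z(\zeta)\,(\zeta-z)\,.
\]
The point $T_z(\zeta)$ is the other end of the chord from $\zeta\in\S^n$ through $z$, so $T_z$ is an involution of $\S^n$. Being an inversion followed by the reflection through $z$, it satisfies
\[
|T_z(\zeta)-T_z(\eta)|^2=w_z(\zeta)\,w_z(\eta)\,|\zeta-\eta|^2\,,
\]
and its Jacobian on $\S^n$ is thus $w_z^n$. Given $f\in\mathrm L^2(\S^n)$ with $\nrm fp=1$, a change of variables shows that $g:=w_z^{n-a}\,f\circ T_z\in\mathrm L^2(\S^n)$ satisfies
\[
\nrm gp=1\,,\quad\I[g]=\I[f]\,,\quad\isd{\zeta\,|g|^p}=\isd{T_z\,|f|^p}\,.
\]
Since $\nabla_z\log w_z=-\,2\,T_z/(1-|z|^2)$, the function $g$ is centered as soon as $z$ is a critical point of
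\[
\Phi(z):=\isd{|f|^p\,\log w_z}=\log(1-|z|^2)-\isd{|f|^p\,\log|\zeta-z|^2}\,.
\]
If $|z|\ge1/2$, then $|\zeta-z|^2\ge\frac12\,\big|\zeta-z/|z|\big|^2$. As $|f|^p\in\mathrm L^{2/p}(\S^n)$, H\"older's inequality bounds the last integral from below, uniformly in such $z$. Hence $\Phi(z)\to-\infty$ as $|z|\to1$, and $\Phi$ has a maximum point in the open unit ball.
\end{proof}

\subsection{The averaging argument}

\begin{proof}[Proof of Proposition~\ref{Prop:HLS}]
Let $f$ be centered and $0<t\le1/2$. We expand $(1\pm t\,\zeta_i)^p$ and integrate against the probability measure $|f|^p\,d\mu$. The term of order $t$ vanishes, so that
\[
\nrm{(1\pm t\,\zeta_i)\,f}p^p\le1+\tfrac12\,p\,(p-1)\,t^2\isd{\zeta_i^2\,|f|^p}+C\,t^3\,,
\]
where $C$ \emph{does not depend on $f$}. Raising this to the power $2/p$ and using the definition of $\mathsf H$, we obtain
\[
\I\big[(1\pm t\,\zeta_i)\,f\big]\le\mathsf H\,\Big(1+(p-1)\,t^2\isd{\zeta_i^2\,|f|^p}+C\,t^3\Big)\,.
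\]
Since $\I$ is quadratic, the average of the left-hand side over the two signs is $\I[f]+t^2\,\I[\zeta_i\,f]$. Summing over $i$ yields
\[
(n+1)\,\I[f]+t^2\sum_{i=1}^{n+1}\I[\zeta_i\,f]\le\mathsf H\,\big(n+1+(p-1)\,t^2+C\,t^3\big)\,.
\]
By Lemma~\ref{Lem:Linear} and $f_{(0)}^2\le\nrm fp^2=1$, it follows that
\[
\big(n+1+(p-1)\,t^2+\theta\,t^2\big)\,\I[f]-\theta\,t^2\le\mathsf H\,\big(n+1+(p-1)\,t^2+C\,t^3\big)\,.
\]
Now keep $t$ fixed and take the supremum over all centered $f$. By Lemma~\ref{Lem:Center}, this replaces $\I[f]$ by $\mathsf H$, which is finite by Lemma~\ref{Lem:Finite}. After cancellation and division by $t^2$, we are left with
\[
\theta\,(\mathsf H-1)\le C\,\mathsf H\,t\,.
\]
Letting $t\to0$ proves that $\mathsf H\le1$.
\end{proof}

\section{Concluding remarks}\label{Sec:Conclusion}

The proofs of~\cite{FL} and~\cite{HW} need an exact optimizer, of the critical problem or of a subcritical one, in order to dispose of the first variation. Here the change of sign $t\mapsto-\,t$ does this. Lemmas~\ref{Lem:Linear}, \ref{Lem:Finite} and~\ref{Lem:Center} are all of the preparation, and each of them has a counterpart in~\cite{FL} or in the results quoted there. The existence theory is removed, and no other theorem takes its place. We have not discussed the classification of the optimal functions in~\eqref{HLS}, which is found in~\cite{Lieb,FL} and is not part of Theorem~\ref{Thm:Main}.

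The companion results of~\cite{DZ} follow in the same way. The limit $q\to2$ in~\eqref{interpolation} is the fractional logarithmic Sobolev inequality. If $s\in(-n,0)$, then $x_\star\in(n/2,n)$ and $\mathcal L_s$ is defined by the eigenvalues $-\,\delta_k$. In that case Section~\ref{Sec:Interpolation} applies to any $q\in[1,q_\star]$, with $|s|$ instead of $s$ in the denominator of $\mathsf C_{q,s}$.

\appendix
\section{The spectrum of the Riesz kernels}\label{Appendix:Spectrum}

For completeness, we derive~\eqref{FH}, which can also be read from~\cite[Corollary~4.3]{FL}. Let $K$ be integrable on $(-1,1)$ with respect to $(1-t^2)^{n/2-1}\,dt$. The \emph{Funk-Hecke formula} states that the bounded operator on $\mathrm L^2(\S^n)$ with kernel $K(\zeta\cdot\eta)$ multiplies the spherical harmonics of degree $k$ by
\[
\frac{|\S^{n-1}|}{|\S^n|}\int_{-1}^1K(t)\,P_k(t)\,(1-t^2)^{\frac n2-1}\,dt\,,
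\]
where the polynomial $P_k$ is given by the \emph{Rodrigues formula}
\[
P_k(t)\,(1-t^2)^{\frac n2-1}=\frac{(-1)^k}{2^k\,(n/2)_k}\,\frac{d^k}{dt^k}\,(1-t^2)^{k+\frac n2-1}\,.
\]
See~\cite{Muller} and~\cite[Proposition~4.2]{FL}. The kernel $|\zeta-\eta|^{-2b}$ corresponds to $K(t)=2^{-b}\,(1-t)^{-b}$, which is admissible for any $b<n/2$. We integrate by parts $k$ times. The boundary terms are $O\big((1-t)^{n/2-b}\big)$ near $t=1$ and $O\big((1+t)^{n/2}\big)$ near $t=-1$, so they vanish. The integral above is then equal to
\[
\frac{2^{-b}\,(b)_k}{2^k\,(n/2)_k}\int_{-1}^1(1-t)^{\frac n2-b-1}\,(1+t)^{\frac n2+k-1}\,dt=2^{n-1-2b}\,\frac{\Gamma(\frac n2)\,\Gamma(\frac n2-b)}{\Gamma(n-b)}\,\frac{(b)_k}{(n-b)_k}\,.
\]
Taking $k=0$ shows that $c_b$ is equal to $4^{-b}\,\Gamma(\frac n2-b)/\Gamma(n-b)$ up to a factor which depends only on $n$. Both identities in~\eqref{FH} follow.

\end{document}
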